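\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A computer free proof of homoclinic chaos\\
in the spatial equilateral restricted four body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for all positive masses and every value of the Jacobi constant,
the spatial equilateral circular restricted four body problem has an out of
plane hyperbolic periodic orbit with infinitely many transverse homoclinic
connections. Murray and Mireles James obtained six connections, in each of two
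cases, by validated numerics. The idea here is that every Jacobi level contains
nearly polar, nearly parabolic orbits of arbitrarily large angular momentum,
and this supplies a small parameter. The delicate step is a lower bound on an
exponentially small energy exchange, which we read off at a complex phase where
the exchange is only polynomially small. Hyperbolicity and transversality then
follow together from the implicit function theorem. No numerical computation
is used.
\end{abstract}

\section{Introduction}

The purpose of this paper is to establish, by hand, out of plane chaos in the
equilateral circular restricted four body problem (CRFBP). In this problem
three \textit{primaries} rotate rigidly in Lagrange's triangular configuration,
and a massless particle moves in their field. See Sim\'o \cite{Simo} for the
model, and Kepley and Mireles James \cite{KM} for a computer assisted proof of
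chaos in the plane of the triangle.

Spatial chaos was proved by Murray and Mireles James
\cite[Theorems 5.1 and 5.2]{MM}. They show that there is a spatial periodic
orbit with two stable directions, two unstable directions, and six transverse
homoclinic connections. This is done for equal masses at Jacobi constant near
$2.84$, and for masses $(0.4,0.33,0.27)$ at Jacobi constant near $3.26$. Their
proof, the only one we know of, validates Fourier, Fourier-Taylor and Chebyshev
expansions in interval arithmetic.

Theorem \ref{thm:main} gives the same conclusion, with infinitely many
connections, for all masses and all Jacobi constants. It therefore contains
both existence statements. Our orbits are not the ones pictured in \cite{MM}.
They stay far from the primaries, and we make no claim about the vertical
Lyapunov families or about the numerical enclosures of that paper.

Along a parabolic orbit the Jacobi constant fixes only the vertical component
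of the asymptotic angular momentum. Its length $\Gamma$ is free, and we take it
large. At each passage through pericenter the orbit precesses by an angle of
order $\Gamma^{-4}$ and receives an exponentially small kick, which depends on
the phase of the primaries. For two phases it leaves as a parabolic orbit
again. Choosing between these phases we build a hyperbolic periodic chain of
passages, and we join the passages by long ellipses.

This strategy has a long history. Symbolic dynamics near parabolic infinity is
treated by Moser \cite{Moser}, and the splitting at large angular momentum by
Guardia, Mart\'in and Seara \cite{GMS}. Robinson \cite{Rob} used a hypothetical
saddle of the scattering map. Guardia, Mart\'in, Paradela and Seara \cite{GMPS}
obtained hyperbolicity by combining two scattering maps. The closest work is
that of Hu and Wu \cite{HW} on the planar elliptic restricted three body
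problem (they also announce a spatial sequel). There too the leading harmonic
comes from complex near collisions, a saddle is produced by choosing between
two phases along a resonant chain, and the flights are matched in a space of
bounded sequences.

Two devices keep the present argument short. First, we cancel the energy kick
with an unfolding parameter acting through an analytic window, an idea adapted
from Angenent \cite{Ang}. All quantities are then holomorphic and periodic in
the phase, and only an initial value problem is solved near the singularity.
Second, we steer the chain around the zeros of the leading harmonic. We thus
need its size only on one arc, and only up to a power of $\Gamma$.

The paper is arranged as follows. Section \ref{sec:eq} gives the equations of
motion, and Section \ref{sec:back} collects background material. A single
passage is studied in Section \ref{sec:pass}, and the chain is built in Section
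\ref{sec:chain}. The main results are stated and proved in Section
\ref{sec:res}.

\subsection{The equations of motion}\label{sec:eq}

Let $m_1,m_2,m_3>0$ have sum $1$. In an inertial frame with origin at the
center of mass, the primaries form a triangle of side $1$ with vertices
\[
p_j(t)=a_j(\cos\theta_j,\sin\theta_j,0),\qquad \theta_j=t+\alpha_j,\quad a_j>0 .
\]
Writing $r=|q|$ and $d_j=|q-p_j|$, the particle obeys
\[
\ddot q=\nabla\Big(\frac1r+R\Big),\qquad R=\sum_j\frac{m_j}{d_j}-\frac1r .
\]
Let $K=|\dot q|^2/2-1/r$, let $G$ be the length of $q\times\dot q$, and let
$\Theta=G\cos\iota$ be its vertical component. The system is autonomous in the
rotating frame, to which the words periodic and homoclinic refer. The Jacobi
integral, normalized as in \cite{MM}, is $H=2(\Theta-K+R)$.

Put $J=\sum m_ja_j^2$ and $a=\max a_j$. Let $k=3$ if all masses are equal and
$k=1$ otherwise, so that $R$ has period $2\pi/k$ in $t$. Then
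\begin{equation}\label{eq:b}
b:=\sum_{a_j=a}m_je^{ik\alpha_j}\neq0 .
\end{equation}
Indeed $a_j^2=1-m_j-J$, so the sum runs over the lightest primaries. If there
are three, its terms are equal. If there are two, it is nonzero because the
remaining primary is not at the center of mass.

We fix the masses and a value $C$ of $H$, and let $\Gamma\to\infty$. Constants
in $O$, $\lesssim$ and $\asymp$ do not depend on $\Gamma$. Time is always real.
Solutions may be complex, in which case all distances are continued
analytically.

\section{Background}\label{sec:back}

\subsection{Kepler elements and parabolic solutions}\label{sec:kep}

Let $X=(K,s,G,\omega,\Theta,\Omega)$ be the osculating elements. Here $s$ is
the time of pericenter, $\omega$ the argument of pericenter, and $\Omega$ the
longitude of the node. They are canonical for the form
$G\,d\omega+\Theta\,d\Omega-K\,ds$, with Hamiltonian $-R$:
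\begin{equation}\label{eq:el}
\dot K=-R_s,\quad \dot s=R_K,\quad \dot G=R_\omega,\quad \dot\omega=-R_G,\quad
\dot\Theta=R_\Omega,\quad \dot\Omega=-R_\Theta .
\end{equation}
Our reference parabola has elements $X^0=(0,-\varphi,G_-,\omega_-,C/2,0)$, where
\[
z=(G_-,\omega_-)\in\D=\{|G_--\Gamma|<1,\ |\Im\omega_-|<1\},\qquad
-1<\Im\varphi<\Re G_-^3/3 .
\]
We call $\varphi$ the \textit{phase}, and set
\[
u=t+\varphi,\qquad \ell=\Gamma^3+|u|,\qquad w=G_-^3/3+iu .
\]
The parabola is singular at $w=0$. Fix a small constant $c_0>0$, and call a
time \textit{outer} if $|w|\ge c_0\Gamma^3$ and \textit{inner} otherwise.
Differences of elements are measured by
\[
\|X\|_t=\max\big(\ell^{2/3}|K|,\ \Gamma^{-3}|s|,\ \Gamma^{-1}|G|,\ |\omega|,\
\Gamma^{-1}|\Theta|,\ |\Omega|\big).
\]

\begin{lemma}[Outer estimates]\label{lem:outer}
There is $c>0$ such that, at outer times and for $\|X-X^0\|_t<c$, the function
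$R$ is holomorphic in $X$, and
\begin{equation}\label{eq:outer}
|\dot K|\lesssim\ell^{-3},\qquad |\dot s|\lesssim\ell^{-4/3},\qquad
|R|+|\dot G|+|\dot\Theta|+\Gamma|\dot\omega|+\Gamma|\dot\Omega|\lesssim\ell^{-2}.
\end{equation}
The same holds for real $X^0$ whose energy is changed to a sufficiently small
negative value, as long as $|u|$ is at most half the period plus $O(1)$.
\end{lemma}

\begin{proof}
Let $U_n=\sum_{l\ge0}(2K)^l\tau^{2l+n}/(2l+n)!$, $\mathsf e=(1+2KG^2)^{1/2}$ and
$r_p=G^2/(1+\mathsf e)$. The position in the orbital plane is $(r_p-U_2,GU_1)$,
where $t-s=r_p\tau+\mathsf eU_3$. Since $dt/d\tau=r$, the position is
holomorphic in $(K,t-s,G)$ wherever $r\ne0$, even at $G=0$.

Divide $t-s,q,G,K$ by $\ell,\ell^{2/3},\ell^{1/3},\ell^{-2/3}$ respectively.
The rescaled reference data lie in a compact set on which $r\neq0$. Hence
$|q|\lesssim|r|\asymp\ell^{2/3}$ on the polydisk $\|X-X^0\|_t<2c$, even with its
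$s$-radius enlarged to $2c\ell$. As $\sum m_jp_j=0$, we have $R=O(\ell^{-2})$
there. Now apply Cauchy's estimates in \eqref{eq:el}.
\end{proof}

Write \eqref{eq:el} in integral form, integrating $\dot K$ from the far end of
the orbit. By \eqref{eq:outer} the integrals are $O(\Gamma^{-4})$ in the norm
$\sup_t\|\cdot\|_t$. By Cauchy's estimates so are their Lipschitz constants.
The contraction mapping theorem gives the following solutions, unique and
holomorphic in their data.
\begin{itemize}
\item \textbf{Incoming solution:} it has $X(-\infty)=X^0$. It satisfies
$\|X-X^0\|_t\lesssim\Gamma^{-4}$ so long as time remains outer and
$\Re u\le2\Gamma^3$.
\item \textbf{Outgoing solutions:} let $t_1=\Gamma^3-\Re\varphi+O(1)$. Prescribe
the five elements other than $K$ at $t_1$, within $o(1)$ of $X^0$ in norm.
There is one solution on $[t_1,\infty)$ with these values and $K(+\infty)=0$.
The five values may equally be prescribed at $+\infty$.
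\end{itemize}

\subsection{Two facts about analytic functions}

We say that $S_0(G_-,\omega_+)$ \textit{generates} the map
$(G_-,\omega_-)\mapsto(G_+,\omega_+)$ defined by $G_+=G_-+\partial_\omega S_0$
and $\omega_+=\omega_--\partial_GS_0$. From now on we shrink $\D$ by small fixed
amounts without comment.

\begin{theorem}[Neishtadt \cite{Nei}; see also {\cite[Section 5]{GV}}]\label{thm:nei}
There is $c>0$ with the following property. Let $S_0$ be real analytic on $\D$
and $2\pi$-periodic in $\omega$, with $|S_0|\le\epsilon\le c$. On a slightly
smaller domain, the map it generates is within $O(e^{-c/\epsilon})$ of the time
one map of a real analytic, periodic Hamiltonian $-S_0+O(\epsilon^2)$.
\end{theorem}

\begin{lemma}[Minimum modulus]\label{lem:jensen}
Let $A$ be holomorphic and $2\pi$-periodic for $|\Im\vartheta|<1/2$, with
$A(0)\ne0$ and $|A|\le e^N|A(0)|$, where $N\ge1$. Then $A$ has $O(N)$ zeros per
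period in $|\Im\vartheta|\le1/4$. At real points whose distance from these zeros
is at least $\varrho\in(0,1/4)$, we have $|A|\ge\varrho^{O(N)}|A(0)|$.
\end{lemma}

This is classical. Jensen's formula counts the zeros, and Harnack's inequality
applies once they are divided out.

\section{A single passage with complex phase}\label{sec:pass}

\subsection{The unfolding parameter}

Add to the potential the term $\lambda\chi(u)g(r)$, where $\lambda\in\mathbb C$ and
\[
g(r)=\frac{\sqrt2}{3}r^{3/2},\qquad
\chi(u)=\frac1{2\Gamma^3}\cosh^{-2}\Big(\frac{u-\Gamma^{3.1}}{\Gamma^3}\Big).
\]
Note that $\int\chi\,dt=1$ and $\int|\chi|\,dt\lesssim1$. The new force acts well
after pericenter, where $\dot g\approx1$, so it changes the energy by about
$\lambda$. For $\Re u\le2\Gamma^3$ and $|\lambda|\le1$ the new term is
$O(\Gamma^{-100}\ell^{-2})$. It affects none of the estimates for the incoming
solution, and in those estimates we absorb it into $R$.

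\begin{proposition}[Unfolded passages]\label{prop:pass}
For $z\in\D$ and $|\Im\varphi|<\Gamma^3/3-2\Gamma^2$ there is a value
$\lambda(\varphi,z)=o(1)$ for which the incoming solution exists for all time
and has $K(+\infty)=0$. The family of these solutions is holomorphic, real for
real data, and $2\pi$-periodic in $\omega_-$. Adding $2\pi/k$ to $\varphi$ only
shifts time. For $|\Re\omega_-|<1/2$, the coefficient of $e^{-ik\varphi}$ in the
Fourier series of $\lambda$ has the form
\begin{equation}\label{eq:harm}
\exp\big(-kG_-^3/3+kaG_-e^{-i\omega_-}+h(z)\big),\qquad \Re h=O(\log\Gamma),
\end{equation}
with $h$ holomorphic.
\end{proposition}

The rest of the section is devoted to the proof.

\subsection{Inner times}

Assume $\Re w\gtrsim\Gamma$. Let $\psi$ be the angle from the node to $q$, and put
\[
\rho=r^2,\qquad Z=re^{-i\psi},\qquad \sigma=q\cdot\dot q=i(G^2-2r-2K\rho)^{1/2}.
\]
Then $R$ is a function of $(\rho,Z,\Omega,\cos\iota,t)$, because
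\begin{equation}\label{eq:d}
d_j^2=\rho+a_j^2-a_j\big[(Z+\rho/Z)\cos(\theta_j-\Omega)
+i(Z-\rho/Z)\cos\iota\,\sin(\theta_j-\Omega)\big].
\end{equation}
The pairs $(r,\dot r)$, $(\psi,G)$, $(\Omega,\Theta)$ are canonical. With
$\eta=(\sigma-iG)/\rho=2(K+1/r)/(\sigma+iG)$, Hamilton's equations read
\begin{equation}\label{eq:in}
\begin{gathered}
\dot\rho=2\sigma,\qquad \dot Z/Z=\eta+iR_G,\qquad \dot K=2\sigma R_\rho+\eta ZR_Z,\\
\dot G=-iZR_Z,\qquad \dot\Theta=R_\Omega,\qquad \dot\Omega=-R_\Theta .
\end{gathered}
\end{equation}
The reference parabola is parameterized by
\[
w=\tfrac12G_-^3(x^2-x^3/3),\qquad r_0=\tfrac12G_-^2(2x-x^2),\qquad
Z_0=\tfrac12G_-^2(2-x)^2e^{-i\omega_-}.
\]
At inner times $|x|\asymp(|w|/\Gamma^3)^{1/2}$ is small, and
\begin{equation}\label{eq:ref}
\rho_0=2G_-w\,(1+O(x)),\qquad Z_0=2G_-^2e^{-i\omega_-}(1+O(x)).
\end{equation}

We argue by continuation, assuming that $\rho/\rho_0$, $Z/Z_0$, $G/G_-$ are close
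to $1$ and that $\cos\iota$, $\Omega$, $Kw/\Gamma$ are small. Let $\mu(t)$ be a
majorant, up to a constant, of
\[
|\rho R_\rho|+|ZR_Z|+|R_\Omega|+|R_{\cos\iota}| .
\]
Fix a large constant $L$. For $|w|\ge L\Gamma$, expanding \eqref{eq:d} and using
$\sum m_jp_j=0$ gives $R=O(\Gamma^4|\rho|^{-5/2})$. We therefore take
$\mu=\Gamma^{3/2}|w|^{-5/2}$ at those times. Set $T=\Gamma^{9/5}$.

\begin{lemma}[Inner estimates]\label{lem:inner}
Suppose that the times with $|w|<L\Gamma$ traversed so far, if any, contribute
$O(\log\Gamma)$ to $\int\mu\,dt$. Then the incoming solution satisfies:
\begin{itemize}
\item[(a)] $|\dot K|\lesssim\mu/|w|$ and
$|G-G_-|+|\Theta|+\Gamma|\Omega|+\Gamma|K|\lesssim\log\Gamma$. The times with
$|w|\gtrsim T$ contribute $O(\Gamma^{-3})$ to $K$.
\item[(b)] $|\rho-\rho_0|+|Z-Z_0|\lesssim\Gamma\log\Gamma$ while $\Im w\le L\Gamma$.
\item[(c)] The continuation assumptions hold with errors $o(1)$ while
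$\Im w\le2T$. If $K=O(\Gamma^{-5/2})$ at that point, they hold at all inner
times, and the solution reaches $t_1$ with $\|X-X^0\|_{t_1}=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
At the first inner time the relative errors are $O(\Gamma^{-4})$. That is,
$K=O(\Gamma^{-6})$, $G-G_-=O(\Gamma^{-3})$, $\rho-\rho_0=O(1)$, and so on. Since
$|\sigma/\rho|+|\eta|\lesssim1/|w|$, integrating \eqref{eq:in} gives (a).

Put $E=|G-G_-|+|Kw|+|\rho-\rho_0|/(\Gamma|r_0|)$. The formulas for $\sigma$ and
$\eta$, together with $|r_0|^2\asymp\Gamma|w|$, give
\[
\Big|\frac{d}{dt}(\rho-\rho_0)\Big|\lesssim E,\qquad
\Big|\frac d{dt}\log\frac Z{Z_0}\Big|\lesssim\frac{E}{\Gamma|w|}+\frac\mu\Gamma .
\]
As $\int dt/(\Gamma|r_0|)\lesssim1$, Gronwall's inequality yields
\[
|\rho-\rho_0|\lesssim1+\int^t(|G-G_-|+|Kw|)\,dt .
\]
While $\Im w\le-L\Gamma$ the integrand is $O((\Gamma/|w|)^{3/2})$. While
$|\Im w|\le L\Gamma$ it is $O(\log\Gamma)$. This proves (b) for $\rho$, and then
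for $Z$.

After that, $\int|K|\,dt=o(\Gamma)$, since both $T\Gamma^{-1}\log\Gamma$ and
$\Gamma^3\Gamma^{-5/2}$ are $o(\Gamma)$. Likewise $Kw=o(\Gamma)$. The same
inequalities now give $\rho-\rho_0=o(\Gamma|w|)$ and $\log(Z/Z_0)=o(1)$. At the
last inner time both sets of variables, rescaled as in Lemma \ref{lem:outer},
are regular charts. So $\|X-X^0\|_t=o(1)$ there, and \eqref{eq:outer} carries
this to $t_1$.
\end{proof}

\subsection{The energy kick near a complex collision}

Let $|\Re\omega_-|<1/2$, and define
\[
\zeta=aG_-e^{-i\omega_-},\qquad \varphi_0=i(G_-^3/3-\zeta),
\qquad\text{so that}\quad w-\zeta=i(t+\varphi-\varphi_0).
\]

\begin{lemma}[The kick]\label{lem:kick}
There is $\varphi_1=\varphi_0+O(\log\Gamma)$ such that the following holds for
$|\lambda|\le\Gamma^{-2}$, $|\Re(\varphi-\varphi_1)|\le\pi$,
$\Im\varphi\le\Im\varphi_1-2$ and $\Re w\le T$. The hypothesis of Lemma
\ref{lem:inner} is satisfied and, with $v=e^{-ik(\varphi-\varphi_1)}$,
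\begin{equation}\label{eq:kick}
K(T)=-ib\,(G_-\zeta)^{-1/2}(1+o(1))\,v
+O\big(|v|^2\Gamma^{-1}\log\Gamma+\Gamma^{-3}\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: avoiding collisions.} Put $y=(\rho-aZ)/(2G_-)$. For
$|w|\lesssim\Gamma^{1.1}$, Equation \eqref{eq:d} and Lemma \ref{lem:inner}(a) give
\begin{equation}\label{eq:dy}
\frac{d_j^2}{2G_-}=y+\frac{Z}{2G_-}(a-a_j\cos\theta_j)
+O\big(|\sin\theta_j|\log\Gamma+\Gamma^{-1/2}\big).
\end{equation}
For $|w|<L\Gamma$ we add the continuation assumption
\begin{equation}\label{eq:y}
|y|\ge(1+|t|)/100,\qquad |\arg y|\le4\pi/5 .
\end{equation}
The second term of \eqref{eq:dy} has argument at most $1/2+o(1)$ in absolute
value, and $4\pi/5+1/2<\pi$. Hence $d_j$ stays on the principal branch, and
\begin{equation}\label{eq:dlow}
|d_j|^2\gtrsim\Gamma\big(1+|t|+\Gamma(1-\cos\theta_j)\big).
\end{equation}
At these times we may take $\mu=\Gamma^2(|r|^{-3}+\sum|d_j|^{-3})$. By
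\eqref{eq:dlow} its integral over $[t,t+2\pi]$ is $O(1/(1+|t|))$. So Lemma
\ref{lem:inner} applies as long as \eqref{eq:y} holds. By part (b) and
\eqref{eq:ref},
\begin{equation}\label{eq:ycrude}
y=i(t+\varphi-\varphi_0)+O(\log\Gamma)\qquad\text{for }|w|\le L\Gamma .
\end{equation}
This implies \eqref{eq:y} with room to spare in two cases:
\begin{itemize}
\item[(i)] $\Re(\varphi-\varphi_0)=O(\log\Gamma)$ and
$\Im\varphi\le\Im\varphi_0-\Gamma^{1/8}/2$;
\item[(ii)] $|\varphi-\varphi_0|\le\Gamma^{1/2}/2$ and $t\le-\Gamma^{1/2}$.
\end{itemize}

It remains to treat $|\varphi-\varphi_0|\le\Gamma^{1/8}$ at later times. By (ii),
the error in \eqref{eq:ycrude} at $t=-\Gamma^{1/2}$ is holomorphic for
$|\varphi-\varphi_0|<\Gamma^{1/2}/2$ and $|\lambda|<1$. By Cauchy's estimates it
is constant, up to $O(\Gamma^{-0.3})$, for $|\varphi-\varphi_0|\le\Gamma^{1/8}$
and $|\lambda|\le\Gamma^{-2}$. Call this constant $i(\varphi_0-\varphi_1)$.

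For $|t|\le\Gamma^{1.1}$ we have $\sigma=iG_-+O(\Gamma^{0.2})$. Since
$R_G=-\Theta G^{-2}R_{\cos\iota}$, we also have
$|\dot Z|\lesssim(1+\mu)\log\Gamma$. Integrating from $-\Gamma^{1/2}$ gives, on
this interval,
\begin{equation}\label{eq:yfine}
y=i(t+\varphi-\varphi_1)+O\big(\Gamma^{-0.3}(1+|t|)\big),\qquad
\frac{aZ}{2G_-}=\zeta\,(1+O(\Gamma^{-0.8})).
\end{equation}
Together with (i), this shows that \eqref{eq:y} persists whenever
$|\Re(\varphi-\varphi_1)|\le3\pi$ and $\Im\varphi\le\Im\varphi_1-1$.

\smallskip
\textit{Step 2: the line $\Im\varphi=\Im\varphi_1-1$.} Set
\[
D_0=i(t+\varphi-\varphi_1)+\zeta,\qquad D_j=D_0-\zeta\,(a_j/a)\cos\theta_j .
\]
For $|t|\le\Gamma^{1.1}$, Equations \eqref{eq:dy} and \eqref{eq:yfine} give
$d_j^2=2G_-D_j$, $r^2=2G_-D_0$ and $\sigma=iG_-$, each with relative error
$O(\Gamma^{-0.3})$. On this interval the term
$2\sigma R_\rho=-\sigma(\sum m_jd_j^{-3}-r^{-3})$ of $\dot K$ has summands with
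$L^1$ norm $O(\Gamma^{-1}\log\Gamma)$. The term $\eta ZR_Z$ has $L^1$ norm
$O(\Gamma^{-2}\log^2\Gamma)$.

The times $|t|>\Gamma^{1.1}$ contribute $O(\Gamma^{-1.25})$ to $K(T)$, and
$O(\Gamma^{-1.05})$ to the expression below. Since $\int_\R D_0^{-3/2}dt=0$, we
obtain
\[
K(T)=-i(8G_-)^{-1/2}\sum_jm_j\int_\R D_j^{-3/2}\,dt+o(1/\Gamma).
\]
Multiply by $e^{ik(\varphi-\varphi_1)}$ and average over $\Re\varphi$. In the
$j$-th term use $t+\varphi$ and $\theta_j$ as variables, and recall that
$\frac1i\int e^{kD}D^{-3/2}dD=4\sqrt{\pi k}$ along a vertical line with
$\Re D>0$. The $j$-th integral then has average
\[
4\sqrt{\pi k}\;e^{ik\alpha_j}\,\frac1{2\pi}\int_{-\pi}^{\pi}
e^{-ik\theta-k\zeta(1-(a_j/a)\cos\theta)}\,d\theta .
\]
This is exponentially small if $a_j<a$. If $a_j=a$, Laplace's method gives
$(8/\zeta)^{1/2}e^{ik\alpha_j}(1+o(1))$. Thus the average of
$e^{ik(\varphi-\varphi_1)}K(T)$ over a period is
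$-ib(G_-\zeta)^{-1/2}(1+o(1))$, where we have used \eqref{eq:b}.

\smallskip
\textit{Step 3: moving down.} Write $\kappa(\varphi)=K(T)$. If $\Re w\ge T/2$,
then \eqref{eq:kick} follows from Lemma \ref{lem:inner}(a). Otherwise use
\[
\kappa(\varphi)=\frac k{2\pi}\oint
\frac{\kappa(\varphi')\,d\varphi'}{1-e^{-ik(\varphi'-\varphi)}} .
\]
The contour is the rectangle of width $2\pi/k$ centered at $\Re\varphi$, with
top on the line of Step 2 and bottom where $\Re w=T$. The kernel is bounded on
it, and the bottom contributes $O(\Gamma^{-3})$. Since
\[
\kappa(\varphi'+2\pi/k)-\kappa(\varphi')=K(T+2\pi/k)-K(T)=O(\Gamma^{3/2}T^{-7/2}),
\]
the two sides together also contribute $O(\Gamma^{-3})$. On the top the kernel
is $-\sum_{l\ge1}e^{ilk(\varphi'-\varphi)}$. The term $l=1$ was computed in Step
2, and the others are bounded using $\kappa=O(\Gamma^{-1}\log\Gamma)$.
\end{proof}

\subsection{Matching: proof of Proposition \ref{prop:pass}}\label{sec:match}

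By complex conjugation we may assume $\Im\varphi>-1$. By a time shift we may
restrict $\Re\varphi$ to any period. Let $|\lambda|\le\Gamma^{-12/5}$, and suppose
that either
\begin{itemize}
\item $\Re w\ge T$, which covers the strip in the statement, or
\item $|\Re\omega_-|<1/2$ and $|v|\le2\Gamma^{-3/2}$.
\end{itemize}
By Lemmas \ref{lem:inner} and \ref{lem:kick}, the incoming solution reaches
$t_1$ with $\|X-X^0\|_{t_1}=o(1)$ and with energy $K^{\rm in}=O(\Gamma^{-5/2})$.

Now take the outgoing solution with the same five other elements at $t_1$. The
unfolding term is $O(|\lambda\chi|\ell)$. By Cauchy's estimates it adds
$O(\Gamma^{-1/5})$ to the integral operator of Section \ref{sec:kep}, which
therefore still contracts. Where $\chi$ is not negligible,
$\dot g=(1+Kr-G^2/(2r))^{1/2}=1+o(1)$. So the energy of this solution at $t_1$ is
$K^{\rm out}=-\lambda(1+o(1))+O(\Gamma^{-6})$, and the mismatch is
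\begin{equation}\label{eq:mis}
\Delta(\varphi,z,\lambda):=K^{\rm in}-K^{\rm out}
=\lambda(1+o(1))+K^{\rm in}+O(\Gamma^{-6}).
\end{equation}
By Rouch\'e's theorem $\Delta$ has exactly one zero $\lambda(\varphi,z)$ in the
disk, and it is simple. By uniqueness the resulting solution does not depend on
$t_1$. It is therefore holomorphic, real and periodic as claimed.

On the line $|v|=\Gamma^{-3/2}$, Equations \eqref{eq:kick} and \eqref{eq:mis} give
$\lambda=ib(G_-\zeta)^{-1/2}v\,(1+o(1))$. Computing the Fourier coefficient on
this line gives $ib(G_-\zeta)^{-1/2}e^{ik\varphi_1}(1+o(1))$, which is
\eqref{eq:harm}. \qed

\section{A hyperbolic chain of passages}\label{sec:chain}

\subsection{The generating function}

Put $M=e^{-k\Gamma^3/3}$, and write $O(M^{p-})$ for $O(M^{p-o(1)})$. A subscript
$+$ denotes the value of an element at $t=+\infty$ along an unfolded passage.
Let $A^*(z)=\overline{A(\bar z)}$.

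\begin{lemma}[Generating function]\label{lem:gen}
For $|\Im\varphi|<1$ there is a real analytic function $S(\varphi,G_-,\omega_+)$,
periodic in both angles, whose critical points in $\varphi$ are the zeros of
$\lambda$. At these points $G_+=G_-+\partial_\omega S$ and
$\omega_+=\omega_--\partial_GS$. Moreover $\partial_\varphi S=-\lambda(1+o(1))$, and
\begin{align}
S&=S_0(G_-,\omega_+)+A(z)e^{-ik\varphi}+A^*(z)e^{ik\varphi}+O(M^{2-}),\label{eq:S}\\
S_0&=\frac{\pi J}{4G_-^3}\Big(\frac{3C^2}{4G_-^2}-1\Big)+O(\Gamma^{-7}).\label{eq:S0}
\end{align}
Here $|A|\le Me^{O(\Gamma^2)}$ on $\D$, and $A$ has the form \eqref{eq:harm} for
$|\Re\omega_-|<1/2$.
\end{lemma}

\begin{proof}
Let $V_0=\int\chi g\,dt$ and $V_1=\int\chi\dot g\,dt=1+o(1)$. The quantity
$K-R-\lambda\chi g-\Theta$ has time derivative $-\lambda\chi'g$, so
$\Theta_+=C/2-\lambda V_1$. The action
$\mathcal A=\int(G\dot\omega+\Theta\dot\Omega-K\dot s+R+\lambda\chi g)\,dt$
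converges by \eqref{eq:outer}. Its first variation is
\[
d\mathcal A=G_+d\omega_++\Theta_+d\Omega_+-G_-d\omega_-
+V_0\,d\lambda-\lambda V_1\,d\varphi .
\]
Hence $S=\mathcal A-\lambda V_0-C\Omega_+/2-G_-(\omega_+-\omega_-)$ satisfies
\begin{equation}\label{eq:dS}
dS=(G_+-G_-)\,d\omega_+-(\omega_+-\omega_-)\,dG_-
-\lambda\big(dV_0+V_1\,d(\varphi+\Omega_+)\big).
\end{equation}

The functions $\lambda,V_0,V_1,\Omega_+,G_+$ and $\omega_+-\omega_-$ have period
$2\pi/k$ in $\varphi$, and are polynomially bounded in the strip of Proposition
\ref{prop:pass}. Their harmonics of order $lk$ are thus at most
$\Gamma^{O(1)}(Me^{2k\Gamma^2})^{|l|}$. In particular, for $|\Im\varphi|<1$ each
differs from its mean by $O(M^{1-})$. Integrating \eqref{eq:dS} over a period in
$\varphi$ now shows that the mean of $\lambda$ is $O(M^{2-})$.

Consequently $\|X-X^0\|_t\lesssim\Gamma^{-4}$ for all $t$, and we may use
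$(\varphi,G_-,\omega_+)$ as variables. In these variables
$\partial_\varphi S=-\lambda(V_1+O(M^{1-}))$. This gives \eqref{eq:S}, where $S_0$
is the mean of $S$, and $ikA$ is the mean of $V_1$ times the coefficient of
$e^{-ik\varphi}$ in $\lambda$.

It remains to compute $S_0$. Replacing $X(t)$ by $X^0$ in \eqref{eq:el} changes
$G_+-G_-$ and $\omega_+-\omega_-$ by $O(\Gamma^{-7})$. Averaging over $\varphi$
then replaces $R$ by its mean over a revolution of the primaries. Terms odd in
$p_j$ average to zero, so this mean is
\[
\overline R=\frac J{4r^3}\big(1-3\sin^2\iota\,\sin^2\psi\big)+O(r^{-5}).
\]
On the parabola $dt/r^3=G^{-3}(1+\cos(\psi-\omega))\,d\psi$, whence
\[
\int\overline R\,dt=\frac{\pi J}{4G^3}(3\cos^2\iota-1)+O(\Gamma^{-7}),\qquad
\cos\iota=\frac{C}{2G}.
\]
By \eqref{eq:dS}, $S_0$ has the same gradient up to $O(\Gamma^{-7})$. This is
\eqref{eq:S0}, after adding a constant to $S$.
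\end{proof}

\subsection{Choosing the phases}

A \textit{transverse passage} is a real pair $(\varphi,z)$ with $\lambda=0$ and
$\partial_\varphi\lambda\ne0$. It is a true solution of the CRFBP, parabolic at
both ends. Continuing the zero of $\lambda$ defines a local \textit{scattering
map} $z\mapsto(G_+,\omega_+)$, which preserves area by \eqref{eq:dS}.

\begin{proposition}[Hyperbolic chain]\label{prop:chain}
For large $\Gamma$ there is a periodic sequence of transverse passages
$(\varphi_j,z_j)$ whose scattering maps send $z_j$ to $z_{j+1}$, and whose
composition over a period has $z_0$ as a hyperbolic fixed point.
\end{proposition}

\begin{proof}
\textit{Step 1: a resonant circle.} Let $f$ be generated by $S_0$, which differs
from a constant by $O(\Gamma^{-4})$ on $\D$. Apply Theorem \ref{thm:nei}, and
pass to action-angle variables $(I,\vartheta)$ of the resulting Hamiltonian. By
\eqref{eq:S0} they differ from $(G,\omega)$ by $O(\Gamma^{-3})$, and
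\[
f(I,\vartheta)=(I,\vartheta+\nu(I))+O(e^{-c\Gamma^4}),\qquad
\nu(I)=-\frac{3\pi J}{4I^4}+O(\Gamma^{-6}).
\]
So $\nu'\asymp\Gamma^{-5}$ is positive. Choose $I_0=\Gamma+O(\Gamma^{-3})$ with
$\nu(I_0)=-\delta$, where $\delta=2\pi/n$ and $n\asymp\Gamma^4$ is an integer.

Let $B=2(AA^*)^{1/2}$ and $\beta(\vartheta)=B(I_0,\vartheta)$. On the circle
$I=I_0$ the quantity $G^3$ varies by only $O(1/\Gamma)$. By \eqref{eq:harm} and the
Borel-Carath\'eodory inequality,
\[
\log\beta=\text{const}+ka\Gamma\cos\vartheta+O(\log\Gamma)
\qquad\text{for complex }|\vartheta|<1/4 .
\]
Thus $\beta$ has a local maximum at some $\vartheta_*=o(1)$. For
$|\vartheta-\vartheta_*|\le1/\Gamma$ we have $\beta''=-Q(1+o(1))$, where
$Q=ka\Gamma\beta(\vartheta_*)=M^{1+o(1)}$.

\smallskip
\textit{Step 2: avoiding the zeros of $A$.} Lemma \ref{lem:jensen} applies to
$A(I_0,\cdot)$ with $N=O(\Gamma^2)$. Since $\Gamma^2\cdot\Gamma^{-7}=o(\delta)$,
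there is $\vartheta_0\in(\vartheta_*,\vartheta_*+\delta)$ such that every point
$\vartheta_0-j\delta$ is at distance at least $2\Gamma^{-7}$ from the zeros.

The numbers $\beta'(\vartheta_0)$ and $\beta'(\vartheta_0-\delta)$ have opposite
signs and are $O(\delta Q)$. We may therefore choose integers $n_0,n_1\ge0$ with
$n_0+n_1=n^2$ such that
\[
F(\vartheta)=-2n_0\beta(\vartheta)-2n_1\beta(\vartheta-\delta)
\]
has $F'(\vartheta_0)=O(\delta Q)$. As $F''=2n^2Q(1+o(1))$, the function $F$ has a
nondegenerate minimum $\hat\vartheta=\vartheta_0+O(\Gamma^{-12})$. By Lemma
\ref{lem:jensen}, $|A|=M^{1+o(1)}$ at all the points $(I_0,\hat\vartheta-j\delta)$.

On complex balls of radius $M^{1/10}$ about these points, $A$ changes by a
factor $1+o(1)$, and the derivatives of $B$ are $O(M^{1-})$. By \eqref{eq:S}, $S$
has two nondegenerate critical points in $\varphi$ there, with critical values
$S_0\pm B+O(M^{2-})$. At real points they are transverse passages, since
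$|\partial_\varphi\lambda|\asymp|A|$.

The critical values generate the scattering maps $f_\pm$. To first order in
$B$, the map $f_\pm$ is $f$ preceded by the time one flow of the Hamiltonian
$\mp B$. Hence, on balls of half the radius,
\begin{equation}\label{eq:fpm}
f_\pm(I,\vartheta)=\big(I\pm\partial_\vartheta B+O(M^{3/2}),\
\vartheta+\nu(I)+O(M^{1-})\big).
\end{equation}

\smallskip
\textit{Step 3: the signs.} Go around the circle $2n^2$ times, making $2n^3$
passages. Use $f_-$ at $n^2+n_0$ of the visits to $\hat\vartheta$, at $n^2+n_1$ of
the visits to $\hat\vartheta-\delta$, and at $n^2$ of the visits to each other
point. Use $f_+$ at all remaining visits. The terms $\pm\beta$ then add up to $F$.

Let $\Phi$ be the composition. On the bidisk $|I-I_0|\le M^{1/2}$,
$|\vartheta-\hat\vartheta|\le M^{1/5}$, Equation \eqref{eq:fpm} gives
\[
\Phi(I,\vartheta)-(I,\vartheta)=
\begin{pmatrix}
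F''(\hat\vartheta)(\vartheta-\hat\vartheta)+O(M^{7/5-})\\[2pt]
2n^3\nu'(I_0)(I-I_0)+O(M^{1-})
\end{pmatrix},
\]
with angles taken modulo $2\pi$. The two linear terms have sizes $M^{6/5+o(1)}$
and $M^{1/2+o(1)}$, and so dominate the errors. After rescaling to the unit
bidisk, the contraction mapping theorem gives a real fixed point. At this point
\[
2-\operatorname{tr}D\Phi=\det(D\Phi-\mathrm{Id})
=-2n^3\nu'(I_0)F''(\hat\vartheta)(1+o(1))<0 ,
\]
so the fixed point is hyperbolic.
\end{proof}

\section{Applications to the spatial CRFBP}\label{sec:res}

\begin{theorem}[Transverse spatial homoclinics on every Jacobi level]\label{thm:main}
For all positive masses and every $C\in\R$, the CRFBP has a collision free,
nonplanar periodic orbit $\gamma$ with Jacobi constant $C$. It has two Floquet
multipliers inside the unit circle and two outside. Its stable and unstable
manifolds meet, transversally in $\{H=C\}$, along infinitely many distinct
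homoclinic orbits.
\end{theorem}

\begin{proof}
Fix a large $\Gamma$ and the chain of Proposition \ref{prop:chain}. We continue
the chain to true orbits, as in the anti-integrable limit \cite{AA}. Let $\Sigma$
be the pericenter section $\{q\cdot\dot q=0\}$ of $\{H=C\}$ in the rotating frame.
It has dimension four.

\smallskip
\textit{Step 1: the limit equations.} Let $\Pi^-(\varphi,z)$ and
$\Pi^+(\varphi,z)$ be the points where the solutions with $X(-\infty)=X^0$ and
$X(+\infty)=X^0$, respectively, cross $\Sigma$. The outgoing node can be brought
to $\Omega_+=0$ by a simultaneous rotation and time shift. So the chain gives a
periodic solution $\xi_j^0$ of
\begin{equation}\label{eq:lim}
\Pi^-(\varphi_j,z_j)=\Pi^+(\varphi'_{j+1},z_{j+1}),\qquad j\in\mathbb Z,
\end{equation}
in the unknowns $\xi_j=(\varphi'_j,z_j,\varphi_j)\in\R^4$.

By Section \ref{sec:kep}, $\Pi^+$ parameterizes a hypersurface of $\Sigma$,
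formed by the outgoing parabolic orbits. At time $t_1$ these orbits make up the
graph $K=K^{\rm out}$. At a transverse passage the mismatch \eqref{eq:mis} has
$\partial_\varphi\Delta=-\partial_\lambda\Delta\,\partial_\varphi\lambda\neq0$.
Hence $\partial_\varphi\Pi^-$ is transverse to this hypersurface.

In the linearization of \eqref{eq:lim} with a bounded right hand side, we can
therefore solve the $j$-th equation for
$(\delta\varphi_j,\delta\varphi'_{j+1},\delta z_{j+1})$. What remains is
\[
\delta z_{j+1}=Df_j\,\delta z_j+\text{bounded},
\]
where $f_j$ is the $j$-th scattering map. By hyperbolicity this has a unique
bounded solution. So the linearization is invertible on bounded sequences, and
likewise on sequences tending to zero.

\smallskip
\textit{Step 2: long ellipses.} Given $\xi=(\varphi',z,\varphi)$ and a large
integer $N$, define $K_N$ by
\[
2\pi(-2K_N)^{-3/2}=4\pi N+\varphi'-\varphi .
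\]
Consider the solution whose elements at $t=2\pi N$ are
$(K_N,-\varphi',z,\Theta,0)$, where $\Theta=C/2+O(N^{-2/3})$ is determined by
$H=C$. Thus $\xi$ is a chart on a local section of $\{H=C\}$ near apocenter,
namely the section where the node has longitude zero in the rotating frame.

The osculating ellipse has pericenter times $-\varphi'$ and $4\pi N-\varphi$.
Apply Lemma \ref{lem:outer} to each half of it, using the nearer pericenter time
as $s$. The solution then reaches $\Sigma$ backward at a point $\Pi_N^+(\xi)$, and
forward at a point $\Pi^-_N(\xi)$. Being Poincar\'e maps, $\Pi_N^\pm$ are local
diffeomorphisms.

The bounds \eqref{eq:outer} are integrable, and uniform in $N$ and in complex
$\xi$ near $\xi_j^0$. Also $K_N\to0$. By dominated convergence, any limit of
either half (the second shifted by $4\pi N$) solves the integral equation of
Section \ref{sec:kep}, whose solution is unique. By Montel's theorem,
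\[
\Pi_N^+(\xi)\to\Pi^+(\varphi',z),\qquad \Pi_N^-(\xi)\to\Pi^-(\varphi,z)
\qquad\text{in }C^1\text{ as }N\to\infty .
\]

\smallskip
\textit{Step 3: true orbits.} By the implicit function theorem there is $N$ such
that, for every sequence of integers $N_j\ge N$, the equations
\begin{equation}\label{eq:true}
\Pi^-_{N_j}(\xi_j)=\Pi^+_{N_{j+1}}(\xi_{j+1}),\qquad j\in\mathbb Z,
\end{equation}
have a unique solution uniformly near $(\xi_j^0)$, with invertible
linearization. This solution is an orbit of the CRFBP in $\{H=C\}$. Along it
$r\gtrsim\Gamma^2$ and $\cos\iota=O(1/\Gamma)$, so it is collision free and
nonplanar. The linearization of \eqref{eq:true} is the variational equation of
the successive Poincar\'e maps, which therefore has \textit{no nonzero bounded
solution}.

Take $N_j=N$ for all $j$. By uniqueness the solution is periodic in $j$, and
gives a periodic orbit $\gamma$. Its return map has no multiplier on the unit
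circle, since that would give a bounded variation. The return map is symplectic
and four dimensional, so two multipliers lie inside the circle and two outside.

Now change $N_0$ alone to some $N'>N$. The sequence of $\gamma$ satisfies all but
two of the new equations. The contraction started from it therefore produces a
correction tending to zero as $|j|\to\infty$, and the new orbit is homoclinic to
$\gamma$. A vector in the section tangent to both $W^s(\gamma)$ and $W^u(\gamma)$
gives a bounded variation, and so vanishes. The intersection is thus transverse
in $\{H=C\}$.

Finally, the longest flight between consecutive pericenters on this orbit lasts
$4\pi N'+O(1)$. Letting $N'\to\infty$ gives infinitely many distinct connections.
\end{proof}

\begin{corollary}[The existence statements of {\cite[Theorems 5.1 and 5.2]{MM}}]
Let $m_1=m_2=m_3=1/3$ and let $C$ be any number near $2.84$. Alternatively, let
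$(m_1,m_2,m_3)=(0.4,0.33,0.27)$ and let $C$ be any number near $3.26$. In each
case there is a spatial periodic orbit with Jacobi constant $C$, whose stable
and unstable manifolds are two dimensional in a Poincar\'e section, and which
has six distinct transverse homoclinic connections in its energy level.
\end{corollary}

\end{document}
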